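\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cn}{{\rm \,cn}}
\newcommand{\dn}{{\rm \,dn}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\result}[2]{\par\medskip\centerline{\fbox{\parbox{0.95\textwidth}{{\bf #1.} #2}}}\medskip}

\begin{document}

\title[Constrained minimizers for the modified KdV equation]{Uniqueness, non-degeneracy, and stability of constrained minimizers for periodic waves of the modified KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic waves of the focusing modified Korteweg--de Vries (mKdV) equation are critical points of a quadratic form at fixed $L^4$ norm and fixed mean. Le and Pelinovsky studied this variational problem numerically and left the non-degeneracy of its minimizers open. We determine the bifurcation diagram analytically for all values of the parameters. It is a broken pitchfork with exactly one fold. The global minimizer is unique up to symmetries, non-degenerate except at the pitchfork point, and orbitally stable. The global minimizers are the same waves as the minimizers of energy at fixed momentum and mass. All single-lobe saddle points are unstable. Contrary to the numerical conclusion, for every speed above the pitchfork value there is an interval of means for which the non-degenerate local minimizer is unstable.
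\end{abstract}

\maketitle

\section{Introduction}

We consider the focusing modified Korteweg--de Vries (mKdV) equation
\begin{equation}\label{mkdv}
u_t+6u^2u_x+u_{xxx}=0
\end{equation}
in the space $H^1_{\rm per}$ of real $2\pi$-periodic functions, where it is globally well-posed \cite{CKSTT}. The profile of a travelling wave $u=\psi(x-ct)$ solves
\begin{equation}\label{ode}
-\psi''+c\psi+b=2\psi^3
\end{equation}
for some constant $b$. A non-constant solution of least period $2\pi$ is called a \emph{single-lobe wave}. Translates of a wave are identified throughout the paper.

For $b=0$, the dnoidal waves are stable \cite{Angulo}, and the cnoidal waves lose stability when their elliptic modulus $k$ passes through $k_*\approx0.909$ \cite{AN,DK}. In terms of the complete elliptic integrals $\mathbf K$ and $\mathbf E$, this modulus and the corresponding speed are given by
\begin{equation}\label{c0}
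2\mathbf E(k_*)=\mathbf K(k_*),\qquad c_0=\frac{4}{\pi^2}(2k_*^2-1)\mathbf K(k_*)^2\approx1.42.
\end{equation}
The waves with $b\neq0$ are also elliptic functions \cite{CP}. Their stability indices were reduced to moments of the profile in \cite{BJK} by means of the Picard--Fuchs equations.

The flow of \eqref{mkdv} conserves the energy, momentum, and mass,
\[
E(u)=\frac12\oint[(u')^2-u^4]dx,\qquad F(u)=\frac12\oint u^2dx,\qquad M(u)=\oint u\,dx.
\]
Solutions of \eqref{ode} are critical points of $E+cF+bM$, with the Hessian operator
\[
\cL=-\partial_x^2+c-6\psi^2.
\]
We call a wave \emph{stable} if it is orbitally stable in $H^1_{\rm per}$ with respect to translations, and \emph{unstable} if the linearized operator $\partial_x\cL$ has a real positive eigenvalue in $L^2_{\rm per}$.

The classical way to find stable waves is to minimize $E$ at fixed $F$ and $M$. Natali, Le, and Pelinovsky \cite{NLP} proposed instead the problem
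\begin{equation}\label{var}
\inf_{u\in H^1_{\rm per}}\Big\{\cB_c(u):\ \oint u^4dx=1,\ \ \frac1{2\pi}\oint u\,dx=m\Big\},\quad
\cB_c(u):=\frac12\oint[(u')^2+cu^2]dx,
\end{equation}
where $c>-1$ and $|m|<m_0:=(2\pi)^{-1/4}$. By the symmetry $u\mapsto-u$, it suffices to take $m\geq0$.

Le and Pelinovsky \cite{LP} showed that a minimizer of \eqref{var} is stable under two hypotheses: it is non-degenerate, and the Jacobian of $(c,m)\mapsto(F,M)$ is positive. They found numerically three families of critical points, consisting of global minimizers, local minimizers, and saddle points. From numerical values of the Jacobian, they concluded that the first two families are stable and the third is unstable. A proof of non-degeneracy was singled out as the main open problem.

Later works have used the Lax pair. Cui and Pelinovsky \cite{CuiP}, who quote the above conclusion of \cite{LP}, described the instability bands for perturbations of arbitrary period. Ling and Sun \cite{LS} studied spectral and orbital stability of the general waves under subharmonic perturbations, and the threshold $2\mathbf E=\mathbf K$ appears in their work for $b\ne0$ as well. We derive this threshold again in our coordinates but do not claim it as new. To our knowledge, the number of critical points of \eqref{var}, their non-degeneracy, and their position relative to the threshold have not been established.

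The purpose of this paper is to settle these questions for all $(c,m)$. No step relies on numerical computation. The paper is organized as follows.

In Section 2, we cover all single-lobe waves by one chart and compute the two Jacobians which control non-degeneracy and stability.

In Section 3, we find the signs of these Jacobians and obtain the main results.
\begin{itemize}
\item There is a single fold curve $m=m_*(c)$, which increases from $0$ to $m_0$ on $(c_0,\infty)$. Problem \eqref{var} has exactly three single-lobe critical points below this curve, two on it, and one elsewhere. The only degenerate ones are the fold points and the pitchfork point at $(c_0,0)$ (Theorem 1).
\item The global minimizers of \eqref{var} are exactly the minimizers of $E$ at fixed $F$ and $M$. In both problems the minimizer is unique up to symmetries. It is always stable, even at the pitchfork point (Theorem 2).
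\item All single-lobe saddle points are unstable (Theorem 3).
\item The local minimizers change stability on a curve $m=m_s(c)$ which lies strictly below the fold. They are unstable for $m_s(c)<m<m_*(c)$ (Theorem 4). Thus the conclusion of \cite{LP} that all non-degenerate local minimizers are stable is false. The conditional criterion of \cite{LP} is not affected, because its Jacobian is negative in this region.
\end{itemize}

Section 4 contains a summary and the remaining questions.

\section{Criteria for non-degeneracy and stability}

We write $\langle f\rangle=\frac1{2\pi}\oint f\,dx$ and $\langle f,g\rangle=\langle fg\rangle$. For a wave $\psi$, we set
\[
\mu=\langle\psi\rangle,\quad P=\langle\psi^2\rangle,\quad N=\langle\psi^4\rangle,\quad
T_1=\{1,\psi\}^\perp,\quad T_3=\{1,\psi^3\}^\perp .
\]
The numbers of negative and zero eigenvalues of an operator are denoted by $n(\cdot)$ and $z(\cdot)$.

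The infimum in \eqref{var} is attained, since the constraint set is non-empty and weakly closed, and $\cB_c$ is coercive and weakly lower semicontinuous on it. Any critical point $\chi$ is non-constant and solves $-\chi''+c\chi+\lambda_1=2\lambda_2\chi^3$. Multiplication by $\chi-m$ gives
\[
\cB_c(\chi-m)=\lambda_2\oint(\chi^3-m^3)(\chi-m)dx,
\]
so $\lambda_2>0$ by Poincar\'e's inequality. Hence, as in \cite{NLP}, the critical points are in one-to-one correspondence with the non-constant periodic solutions of \eqref{ode}, through
\begin{equation}\label{m}
\chi=\psi/\|\psi\|_{L^4},\qquad m=m_0\,\mu N^{-1/4}.
\end{equation}
We identify $\chi$ with $\psi$. The Morse index of the critical point is $n(\cL|_{T_3})$. The point is \emph{non-degenerate} if $z(\cL|_{T_3})=1$, that is, if the kernel is spanned by $\psi'$.

If $\psi$ has least period $2\pi/j$, then $\psi'\in\ker\cL$ has $2j$ zeros, and $n(\cL)\geq2j-1$ by Sturm's theory. Therefore every local minimizer of \eqref{var}, and every non-constant local minimizer of $E$ at fixed $F$ and $M$, is a single-lobe wave. The other critical points of \eqref{var} are the functions $j\psi(jx)$, where $\psi$ is a single-lobe critical point for $(c/j^2,m)$. It is thus enough to classify the single-lobe waves.

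\subsection{A chart for the single-lobe waves}

For $0<|Q|<1$, put $\ell=-\log|Q|$. Let $\wp$ and $\zeta$ be the Weierstrass functions with periods $2\pi$ and $i\ell$ if $Q>0$, and with periods $2\pi$ and $\pi+i\ell$ if $Q<0$. For $Q=0$, we take the trigonometric limit, with $\ell=\infty$. These are all the functions $\wp$ with real invariants and least real period $2\pi$. With $\sigma_j(n)=\sum_{r|n}r^j$, define
\[
E_2=1-24\sum_{n\geq1}\sigma_1(n)Q^n,\quad E_4=1+240\sum_{n\geq1}\sigma_3(n)Q^n,\quad E_6=1-504\sum_{n\geq1}\sigma_5(n)Q^n .
\]
Then $g_2=E_4/12$, $g_3=E_6/216$, and \cite[Chapter 23]{DLMF}
\begin{equation}\label{zeta}
\zeta(z)=\frac{E_2z}{12}+\frac12\cot\frac z2+2\sum_{n\geq1}\frac{Q^n}{1-Q^n}\sin nz,\qquad|{\rm Im}\,z|<\ell .
\end{equation}
Let $\Omega=\{(Q,y):y>0,\ |Q|<e^{-y}\}$ and $\Sigma=\{(Q,y):y>0,\ Q=-e^{-y}\}$. The function
\begin{equation}\label{psi}
\psi(x)=i\left[\zeta(x+iy/2)-\zeta(x-iy/2)-\zeta(iy)\right]
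\end{equation}
is real and even in $x$, and it is analytic in $(Q,y)$ in a neighborhood of $\Omega\cup\Sigma$. With $z=x-iy/2$, we have $\psi=-i[z^{-1}+\wp(iy)z+\frac12\wp'(iy)z^2+O(z^3)]$. Hence $\psi''+2\psi^3+6\wp(iy)\psi$ has no poles, and $\psi$ solves \eqref{ode} with
\begin{equation}\label{cb}
c=-6\wp(iy),\qquad b=2i\wp'(iy)=-\tfrac13\partial_yc .
\end{equation}

Conversely, let $\psi$ be a single-lobe wave with an extremum $u_1$ at $x=0$. It satisfies
\begin{equation}\label{first}
(\psi')^2=f(\psi):=-\psi^4+c\psi^2+2b\psi+d
\end{equation}
for a constant $d$. Weierstrass's formula \cite[\S20.6]{WW} gives
\[
\psi=u_1+\frac{f'(u_1)}{4[\wp(x)-f''(u_1)/24]},
\]
where $\wp$ has real invariants and $g_2=c^2/12-d$. This $\wp$ has least real period $2\pi$, so it determines $Q$. The function $\psi$ has complex poles, since the only alternative, $Q=0$ and $\psi=C_1+C_2\cos x$, does not solve \eqref{ode}. By \eqref{first}, each pole is simple, with residue $\pm i$ and zero constant term.

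Let $z_0$ be a pole with the least positive imaginary part $y/2$, so that $y\leq\ell$. The value $\wp(z_0)$ is real, and $\wp'(z_0)$ is imaginary and non-zero. Hence $z_0+\bar z_0$ is a period, and $y<\ell$ if $Q>0$. After a translation by a multiple of $\pi$, we have $z_0=iy/2$. By Liouville's theorem, one of $\pm\psi$ equals \eqref{psi} with $(Q,y)\in\Omega\cup\Sigma$.

It follows from \eqref{zeta} that
\begin{equation}\label{fourier}
\psi=\mu+2\sum_{n\geq1}a_n\cos nx,\quad a_n=\frac{e^{-ny/2}-Q^ne^{ny/2}}{1-Q^n},\quad \mu=1-\frac{E_2y}{12}-i\zeta(iy).
\end{equation}
If $e^{-y/2}=\tanh t_1$ and $Qe^{y/2}=\tanh t_2$, then $a_1=\tanh(t_1-t_2)>0$ and $a_2/a_1=\tanh(t_1+t_2)$. Hence different parameters give different waves, and $\partial_Q\psi$, $\partial_y\psi$ are linearly independent. All $a_n$ are positive in $\Omega$, so
\begin{equation}\label{skew}
\langle(\psi-\mu)^3\rangle>0\quad\text{in }\Omega .
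\end{equation}

For $Q=-q<0$, let $k$ be the modulus with Jacobi nome $q$, and put $\nu=2\mathbf K(k)/\pi$. On $\Sigma$, the sum in \eqref{fourier} is the Fourier series of the cnoidal wave $\nu k\cn(\nu x;k)$. Comparison of the constant terms at a pole gives $\mu=0$ there. This wave is a translate of its negative.

We conclude that each single-lobe wave occurs exactly once among the functions $\psi$ and $-\psi$ with $(Q,y)\in\Omega$ and the cnoidal waves with $(Q,y)\in\Sigma$.

The addition theorem gives $\psi^2=-\wp(x+iy/2)-\wp(x-iy/2)-\wp(iy)$. Together with $(\wp')^2=4\wp^3-g_2\wp-g_3$ and the formulas above, this yields
\begin{equation}\label{basic}
54b^2=4c^3-3cE_4+E_6,\quad 12d=c^2-E_4,\quad 6P=c+E_2,\quad 12\,\partial_y\mu=2c-E_2 .
\end{equation}
By \eqref{ode} and \eqref{first},
\begin{equation}\label{range}
\cL1=c-6\psi^2,\quad\cL\psi=-b-4\psi^3,\quad\cL\big(\psi^2-\tfrac c2\big)=-6b\psi-\tfrac16(4c^2-E_4).
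\end{equation}
Computing $\langle(\psi')^2\rangle$ from both equations, we get $3N=2cP+3b\mu+d$. Therefore
\begin{equation}\label{Z}
Z:=-\langle\cL\psi,\psi\rangle=4N+b\mu=5b\mu+\tfrac19(5c^2+4cE_2-E_4).
\end{equation}

\subsection{Waves of a fixed speed}

For $Q=-q<0$, we use the variables
\[
\kappa=2k^2-1\in(-1,1),\qquad h=2\mathbf E(k)/\mathbf K(k)-1\in(-1,1),
\]
and the abbreviations
\[
\eps=\kappa+h,\qquad\rho=1+\kappa h>0,\qquad s=1+2\kappa h+h^2=\rho+h\eps>0 .
\]
The classical formulas for the derivatives of $\mathbf K$, $\mathbf E$, and $q$ with respect to $k$ take the form
\begin{equation}\label{deriv}
2q\frac{d\kappa}{dq}=\nu^2(1-\kappa^2),\qquad 2q\frac{dh}{dq}=-\frac{\nu^2s}2,\qquad 2q\frac{d\nu^2}{dq}=\nu^4\eps .
\end{equation}
Thus $h$ decreases and vanishes only at the nome $q_*$ of $k_*$. The cnoidal wave has speed $\nu^2\kappa$. This speed increases from $-1$ to $\infty$, because $2q\frac{d}{dq}(\nu^2\kappa)=\nu^4\rho$. We call the point of $\Sigma$ with $q=q_*$ and $c=c_0$ the \emph{pitchfork point}.

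Let $\Gamma_c\subset\Omega\cup\Sigma$ be a level set of the speed. For $Q<0$ and $0<y<\ell$, we have $b>0$, since $iy$ is not a half-period and $b\sim4y^{-3}$ as $y\to0$. So the speed decreases in $y$ from $\infty$ to $\nu^2\kappa$. The part of $\Gamma_c$ with $Q<0$ is therefore a graph over $[-q_c,0)$, where $q_c$ is the nome of the cnoidal wave of speed $c$. For $Q\geq0$, the expression
\[
c=\frac12+\frac3{2\sinh^2(y/2)}+12\sum_{n\geq1}\frac{nQ^n}{1-Q^n}(\cosh ny-1)
\]
has a positive $Q$-derivative and tends to $\infty$ as $Q\to e^{-y}$. So the part of $\Gamma_c$ with $Q\geq0$ is empty if $c\leq\frac12$. If $c>\frac12$, it is a graph over a half-line $y\geq y_c$, which joins the first part at $(0,y_c)$.

It follows that every single-lobe wave has $c>-1$, and that $\Gamma_c$ is a connected analytic arc for every $c>-1$. It has an open end, at which $Q\to0$, and a closed end on $\Sigma$. The gradient of $c$ does not vanish. We differentiate along $\Gamma_c$ by the rule
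\begin{equation}\label{dot}
\dot f:=-\frac12\frac{\partial(c,f)}{\partial(Q,y)},\qquad\text{so that}\quad\dot Q=-\frac32b .
\end{equation}
This orients $\Gamma_c$ from the open end towards $\Sigma$.

\subsection{Two Jacobians}

Put $D=Q\,d/dQ$ and
\[
A_4=\tfrac13(E_2^2-E_4),\qquad A_6=\tfrac13(E_2E_4-E_6),\qquad A_8=\tfrac13(E_2E_6-E_4^2).
\]
Then $E_4A_4=E_2A_6+A_8$ and $E_6A_4=E_2A_8+E_4A_6$. Ramanujan's equations \cite{Ram} state that $DE_2=\frac14A_4$, $DE_4=A_6$, and $DE_6=\frac32A_8$. They imply
\begin{equation}\label{DA}
DA_4=\tfrac16(E_2A_4-2A_6),\quad DA_6=\tfrac5{12}(E_2A_6-A_8),\quad DA_8=\tfrac7{12}(E_2A_8-E_4A_6).
\end{equation}
Differentiation of \eqref{basic} gives $\dot P=-bA_4/(16Q)$ and $\dot b=(2cA_6-A_8)/(48Q)$. Since $\cL\dot\psi=-\dot b$, pairing the last two identities in \eqref{range} with $\dot\psi$ gives $\dot N=\mu\dot b-b\dot\mu$ and
\begin{align*}
(4c^2-E_4)\dot\mu&=(E_2-2c)\dot b-18b\dot P\\
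&=\frac{(E_2-2c)(2cA_6-A_8)+(4c^3-3cE_4+E_6)A_4}{48Q}=\frac{(4c^2-E_4)(cA_4-A_6)}{48Q}.
\end{align*}
The factors $b$, $Q$, and $4c^2-E_4$ are non-zero on a dense set. By continuity, we have everywhere
\begin{equation}\label{XY}
\dot\mu=-X,\quad\dot b=Y,\qquad\text{where}\quad X:=\frac{A_6-cA_4}{48Q},\quad Y:=\frac{2cA_6-A_8}{48Q}.
\end{equation}
By \eqref{m}, the first Jacobian is given by
\begin{equation}\label{Delta}
\dot m=-\frac{m_0\Delta}{4N^{5/4}},\qquad\Delta:=\mu\dot N-4N\dot\mu=ZX+\mu^2Y .
\end{equation}
By \eqref{basic} and \eqref{DA}, the second one is
\begin{equation}\label{J}
\frac{\partial(P,\mu)}{\partial(Q,y)}=\frac X3+\frac{A_4(2c-E_2)}{288Q}=2J,\qquad J:=-\frac{DA_4}{96Q}=\sum_{n\geq1}n^2\sigma_1(n)Q^{n-1}.
\end{equation}

\subsection{The constrained Hessians}

We first show that an even periodic function $f$ with $\cL f$ constant is a multiple of $\dot\psi$. The argument is of the nodal type used in \cite{HJ}. The even functions on $\R$ with $\cL f$ constant form a plane, which contains $\dot\psi\neq0$. Suppose that all of them are periodic. Then $1\in{\rm Range}\,\cL$ and there is an even $f_0\neq0$ in $\ker\cL$. By \eqref{range}, $f_0$ is orthogonal to $1$ and $\psi^3$. By Sturm's separation theorem, $f_0$ has exactly one zero $x_0$ in $(0,\pi)$, where $\psi$ is monotone. Hence $f_0\cdot(\psi^3-\psi(x_0)^3)$ has a fixed sign, which is a contradiction.

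Both constrained problems split into even and odd parts. On odd functions, $\cL\geq0$ with kernel spanned by $\psi'$, because $\psi'$ has no zeros in $(0,\pi)$.

An even element $v$ of $\ker(\cL|_{T_3})$ satisfies $\cL v\in{\rm span}(1,\psi^3)$, so $v\in{\rm span}(\dot\psi,\psi)$. The determinant of the two constraints on this plane is $N\dot\mu-\frac14\mu\dot N=-\frac14\Delta$, and $\psi\notin T_3$. Similarly, an even element of $\ker(\cL|_{T_1})$ lies in ${\rm span}(\partial_Q\psi,\partial_y\psi)$, where the determinant of the constraints is $\pm J$.

Suppose that $n(\cL|_{T_1})=0$ and $z(\cL|_{T_1})=1$. For large $C$, the conserved functional
\[
E+cF+bM+C[F-F(\psi)]^2+C[M-M(\psi)]^2
\]
has a critical point at $\psi$ whose Hessian is coercive in $H^1_{\rm per}$ on $\{\psi'\}^\perp$. Hence $\psi$ is stable by the standard Lyapunov argument (cf.\ \cite{DK,Johnson}).

Suppose that $n(\cL|_{T_1})\geq1$. We use the argument of Vakhitov and Kolokolov \cite{VK}, which needs no assumption on $\ker\cL$. On even functions, $\mathcal A=-\partial_x\cL\partial_x$ is non-negative with kernel ${\rm span}(1,\psi)$. It has a positive compact inverse on the even part of $T_1$. Let $\Pi$ be the orthogonal projection onto that subspace.

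The lowest eigenvalue of $\Pi\cL+\lambda^2\mathcal A^{-1}$ on this subspace is continuous in $\lambda$ and negative at $\lambda=0$. It is positive for large $\lambda$. Otherwise the normalized eigenfunctions $v$ would be bounded in $H^1_{\rm per}$ with $\langle\mathcal A^{-1}v,v\rangle\to0$ along a sequence, which is impossible by compactness. So the eigenvalue vanishes for some $\lambda>0$. The corresponding $v$ is smooth and satisfies $(\partial_x\cL)^2v=\lambda^2v$. Then $\lambda v+\partial_x\cL v\neq0$ is an eigenfunction of $\partial_x\cL$ with eigenvalue $\lambda$.

We have proved the following criteria.

\result{Proposition 1}{For every $(Q,y)\in\Omega\cup\Sigma$:
\begin{itemize}
\item[(a)] $z(\cL|_{T_3})=1$ if $\Delta\neq0$, and $z(\cL|_{T_3})=2$ if $\Delta=0$.
\item[(b)] $z(\cL|_{T_1})=1$ if and only if $J\neq0$.
\item[(c)] The waves $\pm\psi$ are stable if $J\neq0$ and $n(\cL|_{T_1})=0$. They are unstable if $n(\cL|_{T_1})\geq1$.
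\end{itemize}}

\section{Classification of critical points of the variational problem}

The main task is to find all zeros of $\Delta$. We start with an identity valid for every wave. Let $v=\psi-\mu$. Since $\langle\cL1,1\rangle=-E_2$, it follows from \eqref{range} that
\[
V:=Z-E_2\mu^2=-\langle\cL(\psi+\mu),v\rangle=\big\langle v^2(4v^2+18\mu v+24\mu^2)\big\rangle>0,
\]
because $18^2<4\cdot4\cdot24$. We can therefore write
\begin{equation}\label{split}
\Delta=VX+\mu^2U,\qquad U:=Y+E_2X,\qquad V>0 .
\end{equation}
By \eqref{DA} and \eqref{XY},
\[
X=\sum_{n\geq1}n[2c\sigma_1(n)+5\sigma_3(n)]Q^{n-1},\qquad U=12\sum_{n\geq1}n^2[c\sigma_1(n)+\sigma_3(n)]Q^{n-1}.
\]
Hence $X$, $\Delta$, and $J$ are positive for $Q\geq0$.

\subsection{Zeros of the Jacobians for $Q<0$}

The cnoidal wave has $c=\nu^2\kappa$, $b=0$, $d=\frac14\nu^4(1-\kappa^2)$, and $P=\frac12\nu^2\eps$. Substitution into \eqref{basic} gives
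\[
E_2=\nu^2(2\kappa+3h),\qquad E_4=\nu^4(4\kappa^2-3),\qquad E_6=\nu^6(8\kappa^3-9\kappa).
\]
Introduce
\begin{gather*}
\alpha=\rho+3h\eps=3s-2\rho,\qquad\beta=\kappa+h(4\kappa^2-3)=4\kappa\rho-3\eps,\\
g=\rho+h\beta=s-4h^2(1-\kappa^2).
\end{gather*}
Then
\begin{equation}\label{Ascaled}
A_4=\nu^4\alpha,\quad A_6=\nu^6\beta,\quad A_8=\nu^8(2\kappa\beta-3\rho),\quad DA_4=\tfrac32\nu^6hs,\quad DA_6=\tfrac54\nu^8g .
\end{equation}
In particular, $J=\nu^6hs/(64q)$ has the sign of $h$.

We replace $y$ by the variable $\xi\geq0$ defined by $c=\nu^2(\kappa+\frac32\xi)$, so that $\Sigma=\{\xi=0\}$. Hats denote the rescaled quantities
\begin{gather*}
\mu=\nu\hat\mu,\qquad b=\nu^3\hat b,\qquad(N,Z,V)=\nu^4(\hat N,\hat Z,\hat V),\\
32q\,(X,Y,U,\Delta)=(\nu^6\hat X,\,-\nu^8\hat Y,\,\nu^8\hat U,\,\nu^{10}\hat\Delta).
\end{gather*}
Thus $\hat\Delta=\hat Z\hat X-\hat\mu^2\hat Y=\hat V\hat X+\hat\mu^2\hat U$. With $S(\xi)=\xi^2+2\kappa\xi+1$, formulas \eqref{cb}, \eqref{basic}, \eqref{Z}, and \eqref{XY} become
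\begin{gather}
\hat b=\frac12\sqrt{\xi S(\xi)},\qquad\hat\mu=\frac14\int_0^\xi\frac{(h-t)\,dt}{\sqrt{tS(t)}},\label{bmu}\\
\hat Z=5\hat b\hat\mu+\tfrac54\xi^2+(3\kappa+2h)\xi+Z_0,\qquad Z_0:=\kappa\eps+\tfrac13\rho,\label{Zhat}\\
\hat X=\alpha\xi+2h\rho,\qquad\hat Y=2(\beta\xi+\rho),\qquad\hat U=9hs\xi-2\rho(1-h^2-2h\eps).\label{XYhat}
\end{gather}
Here $Z_0>0$, since it equals $4\hat N$ at $\xi=0$.

Two estimates will be used repeatedly. The identity $\dn(x)\dn(x+\mathbf K)=\sqrt{1-k^2}$ and the Cauchy--Schwarz inequality give $\mathbf E/\mathbf K\geq\sqrt{1-k^2}$. This is equivalent to
\begin{equation}\label{eps}
\eps\geq\tfrac12(1-h^2)>0 .
\end{equation}
Next, $S(t)=(t-h)^2+2\eps t+1-h^2$. The function $(h-t)/\sqrt{S(t)}$ therefore has modulus less than one, and its derivative is $-(\eps t+\rho)S^{-3/2}<0$. By \eqref{bmu} and \eqref{Zhat},
\begin{equation}\label{mubound}
\frac{\sqrt\xi\,(h-\xi)}{2\sqrt{S(\xi)}}\leq\hat\mu\leq\frac{h\sqrt\xi}2,\qquad4\hat\mu^2\leq\xi,\qquad\hat Z\geq\Big(3\eps+\frac h4\Big)\xi+Z_0 .
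\end{equation}

\medskip\noindent{\bf The case $h\geq0$.}
Since $\hat V=\hat Z-(2\eps+h)\hat\mu^2$, relations \eqref{XYhat}--\eqref{mubound} give
\[
\hat V\geq\tfrac52\eps\xi+Z_0,\qquad\hat X\geq\rho(\xi+2h),\qquad\hat U\geq-4\rho\eps(1-h).
\]
We claim that $4(1-h)\hat\mu^2\leq\xi(\xi+h)$. If $\hat\mu\geq0$, this follows from $4\hat\mu^2\leq h^2\xi$. If $\hat\mu<0$, then $\xi>h$ and $4\hat\mu^2\leq\xi(\xi-h)^2/S$. The claim then follows from $S\geq(\xi-h)^2+(1-h)^2\geq2(\xi-h)(1-h)$. Consequently,
\[
\hat\Delta\geq\rho\left[(\tfrac52\eps\xi+Z_0)(\xi+2h)-\eps\xi(\xi+h)\right]\geq\rho Z_0(\xi+2h).
\]
So $X$ and $\Delta$ are positive except at the pitchfork point $h=\xi=0$, where both vanish.

\medskip\noindent{\bf The case $h<0$.}
Put $\eta=-h$. Now $\hat U<0$, and $\hat\mu<0$ if $\xi>0$. At $\xi=0$ we have $\hat X<0$. By \eqref{split}, $\Delta<0$ wherever $\hat X\leq0$, and in particular on $\Sigma$.

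Consider a zero of $\Delta$. There $\hat X>0$, so $\xi>0$ and $\alpha>0$. By \eqref{eps},
\[
0<\alpha=1-\eta^2-4\eta\eps\leq(1-\eta^2)(1-2\eta),
\]
hence $\eta<\frac12$. For $0\leq\eta<\frac12$, inequality \eqref{eps} also gives
\begin{equation}\label{small}
\eps\geq\tfrac38,\qquad\kappa\geq\tfrac12+\tfrac34\eta,\qquad1-\kappa^2\leq2(1-\kappa)\leq(1-\eta)^2\leq s .
\end{equation}
From \eqref{small} and $\alpha=3s-2\rho>0$, we obtain
\[
\alpha\leq s\leq\rho\leq\min(1,\tfrac32s),\qquad g\geq(1-4\eta^2)s,\qquad\beta\leq\min(\tfrac32,4\rho).
\]
For the bound $\beta\leq\frac32$, we used $\beta\leq\max(\kappa,\kappa+\frac32-2\kappa^2)$ and $\kappa\geq\frac12$. By \eqref{mubound}, $\hat Z\geq\xi+\frac3{16}+\frac13\rho\geq\xi+\frac12\rho$. Hence $\hat Z\geq4\hat\mu^2$ and $\hat Y\leq4\hat Z$. Using $\hat Z\hat X=\hat\mu^2\hat Y$, we find that at the zero
\begin{equation}\label{atzero}
0<\hat X\leq\min(4\hat\mu^2,s\xi),\quad0<\hat Y\leq3s(4\xi+1),\quad\frac{|\hat\mu|}{\hat b}\leq\frac{\xi+\eta}{S}\leq\frac{\xi+\frac12}{\xi^2+\xi+1}\leq\frac23 .
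\end{equation}

We now show that $\dot\Delta<0$ at the zero. Let $\delta=2q\,d/dq$ be the derivative along $\Gamma_c$, so that $\delta f=4q\dot f/(3b)$ with $b>0$. Put
\[
\mathcal X=\nu^6\hat X=\tfrac23(cA_4-A_6),\qquad\mathcal Y=\nu^8\hat Y=\tfrac23(2cA_6-A_8).
\]
Then $\delta\mu=-\mathcal X/(24b)$, $\delta b=-\mathcal Y/(24b)$, and $\delta Z=5\mu\,\delta b-3b\,\delta\mu$. It follows that
\begin{equation}\label{dDelta}
\delta(32q\Delta)=\delta(Z\mathcal X-\mu^2\mathcal Y)=Z\,\delta\mathcal X-\mu^2\,\delta\mathcal Y+\frac{\mathcal X}8\Big(\mathcal X-\frac\mu b\mathcal Y\Big).
\end{equation}
Since $\delta c=0$ and $\delta A_j=2DA_j$, formulas \eqref{DA} and \eqref{Ascaled} give
\begin{align*}
-\nu^{-8}\delta\mathcal X&=\eta s(2\kappa+3\xi)+\tfrac53g,\\
\nu^{-10}\delta\mathcal Y&=5g\xi+\tfrac{17}3\kappa+h(14-\tfrac83\kappa^2)+h^2(11\kappa-\tfrac{16}3\kappa^3)\\
&=5g\xi-\kappa s-2\eta(1-\kappa^2)+\rho(8\eps-\tfrac43\beta)\ \geq\ 5g\xi-s .
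\end{align*}
Divide \eqref{dDelta} by $\nu^{12}\hat\mu^2s$. The first two terms contribute at most
\[
-\left[12\eta+5(1-4\eta^2)\right]\xi-\left[8\eta\kappa+\tfrac{20}3(1-4\eta^2)\right]+1\leq-5\xi-\tfrac52 ,
\]
where we used $\eta<\frac12$ and $8\eta\kappa\geq4\eta+6\eta^2\geq14\eta^2$. By \eqref{atzero}, the last term contributes at most $\frac12[\xi+2(4\xi+1)]=\frac92\xi+1$. The sum is at most $-\frac12(\xi+3)<0$.

The signs are summarized as follows.

\result{Proposition 2}{The function $J$ has the sign of $Q+q_*$. If $Q\geq-q_*$, then $X>0$ and $\Delta>0$, except at the pitchfork point, where $X=\Delta=0$. If $Q<-q_*$, then $\Delta<0$ on $\Sigma$, and at every zero of $\Delta$ we have $\xi>0$, $-\frac12<h<0$, and $\dot\Delta<0$.}

\subsection{The bifurcation diagram}

We follow $m$ along $\Gamma_c$ by means of \eqref{Delta}. If $c\leq c_0$, then $Q\geq-q_*$ on $\Gamma_c$, so $m$ decreases strictly to its final value $0$.

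If $c>c_0$, then $\Gamma_c$ crosses $Q=-q_*$ exactly once. At the crossing, $\xi>0$ and $\mu<0$. We denote the value of $m$ there by $-m_s(c)$. The function $\Delta$ is positive up to and including the crossing, is negative at the end of $\Gamma_c$, and has a negative derivative at each zero. So it has exactly one zero, which we call the \emph{fold point}. We denote the value of $m$ there by $-m_*(c)$. Thus $m$ decreases strictly to $-m_*(c)$ and then increases strictly to $0$, and
\begin{equation}\label{order}
0<m_s(c)<m_*(c).
\end{equation}

To locate the global minimizers, let $\chi=m+v$ be admissible in \eqref{var} with $m\oint v^3dx<0$. Then
\begin{equation}\label{reflect}
\oint(m-v)^4dx=\oint(m+v)^4dx-8m\oint v^3dx>1 .
\end{equation}
Since $2\pi m^4<1$, the function $m-\theta v$ is admissible for some $\theta\in(0,1)$. Moreover, $\cB_c(m-\theta v)=\pi cm^2+\theta^2\cB_c(v)<\cB_c(\chi)$. In view of \eqref{skew}, a global minimizer with $m>0$ is therefore of the form $+\psi$ with $(Q,y)\in\Gamma_c$. Since a minimizer exists for every $m\in(0,m_0)$, we see that $m\to m_0$ at the open end of $\Gamma_c$.

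The single-lobe critical points with a prescribed mean $m>0$ are the wave $\psi$ at which the mean on $\Gamma_c$ equals $m$, and the negatives of the waves at which it equals $-m$. For $m=0$, they are the cnoidal wave and, if $c>c_0$, one pair $\pm\psi$ with parameters in $\Omega$.

The constrained eigenvalues depend continuously on the wave. By Proposition 1, the Morse index is constant on each arc where $\Delta\neq0$. It is zero on the arc $\Delta>0$, which contains global minimizers. Beyond the fold point it is at most one, since $z(\cL|_{T_3})=2$ at that point. For the cnoidal wave, $w=\psi^2-P$ is orthogonal to $1$, $\psi$, and $\psi^3$, and \eqref{range} gives
\begin{equation}\label{test}
\langle\cL w,w\rangle=(6P-3c)\langle w^2\rangle=3\nu^2h\langle w^2\rangle .
\end{equation}
This is negative for $c>c_0$. Hence the index equals one beyond the fold point.

It remains to describe the curves $m_s$ and $m_*$. We claim that
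\begin{equation}\label{mono}
\partial_\xi m<0\quad\text{at fixed }Q,\qquad\text{if }\ 0\leq\eta<\tfrac12\ \text{ and }\ \xi>0 .
\end{equation}
Let $R=8\hat b\,\partial_\xi\hat b=3S-2(\kappa\xi+1)$. From $8\hat b\,\partial_\xi\hat\mu=-(\xi+\eta)$, $4\hat N=\hat Z-\hat b\hat\mu$, and \eqref{Zhat}, we see that $-\partial_\xi m$ has the sign of
\[
W:=8\hat b\,(\hat\mu\,\partial_\xi\hat N-4\hat N\partial_\xi\hat\mu)=\hat Z(\xi+\eta)+\hat\mu^2R+3\hat b\hat\mu(\xi+2\eps).
\]
By \eqref{mubound}, $\hat b\hat\mu=-\frac14\theta\xi(\xi+\eta)$ with $\theta\in(0,1]$, and then $4\hat Z/\xi\geq12\eps-\eta+5(1-\theta)(\xi+\eta)$. By \eqref{small}, $\kappa(2-\eta)\geq1$. This implies $(\kappa\xi+1)(\xi+\eta)\leq S$, hence $(\xi+\eta)R/S\geq3(\xi+\eta)-2$. Therefore
\[
\frac{4W}{\xi(\xi+\eta)}\geq12\eps-\eta+(5-5\theta+3\theta^2)(\xi+\eta)-2\theta^2-3\theta(\xi+2\eps)\geq6\eps-2>0,
\]
where we used $5-5\theta+3\theta^2\geq\max(3\theta,1)$. This proves \eqref{mono}.

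Taking $\eta=0$, we get $m_s'(c)>0$. The fold point is a simple zero of $\Delta$, so it is analytic in $c$. Since $\dot m=0$ there, $m_*'(c)=-\partial_\xi m/\partial_\xi c>0$. As $\xi\to\infty$ with $Q=-q_*$, formulas \eqref{bmu} and \eqref{Zhat} give $\hat\mu\sim-\frac12\sqrt\xi$ and $\hat N\sim\frac1{16}\xi^2$. So $m_s$, and hence $m_*$, tends to $m_0$ as $c\to\infty$. As $c\downarrow c_0$, the part of $\Gamma_c$ with $Q\leq-q_*$ shrinks to the pitchfork point, so both functions tend to $0$. We arrive at the main result.

\result{Theorem 1}{There is an analytic bijection $m_*:(c_0,\infty)\to(0,m_0)$ with $m_*'>0$ such that, for $c>-1$ and $0\leq m<m_0$, the following holds up to translations.
\begin{itemize}
\item[(a)] If $c\leq c_0$, or if $c>c_0$ and $m>m_*(c)$, then \eqref{var} has exactly one single-lobe critical point. It is the global minimizer.
\item[(b)] If $c>c_0$ and $m=m_*(c)$, there are exactly two: the unique global minimizer and the fold point.
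\item[(c)] If $c>c_0$ and $0<m<m_*(c)$, there are exactly three: the unique global minimizer, a local minimizer which is not global, and a saddle point of Morse index one.
\item[(d)] If $c>c_0$ and $m=0$, there are exactly three: two global minimizers $\pm\psi$ and the cnoidal wave, which is a saddle point of Morse index one.
\end{itemize}
All these points are non-degenerate, except for the fold point in (b) and the minimizer at $(c,m)=(c_0,0)$. There are no other local minimizers.}

\subsection{Stability of the global minimizers}

Let $\Gamma_c^+$ be the part of $\Gamma_c$ from the open end up to and including the first zero of $\mu$. The global minimizers of \eqref{var} are the waves on $\Gamma_c^+$ and their negatives. Except at the pitchfork point, $Q>-q_*$ on $\Gamma_c^+$, so $\dot\mu=-X<0$ and $J>0$. At the open end, $m\to m_0$ and $Q\to0$. Since $\mu^2\leq P\leq N^{1/2}$, formula \eqref{basic} gives $6\mu^2\to c+1$. Hence for each $\mu\geq0$ and $c>6\mu^2-1$, there is exactly one wave $\psi_{c,\mu}$ on $\Gamma_c^+$ with mean $\mu$.

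The map $(Q,y)\mapsto(c,\mu)$ has Jacobian $2X$, so it is locally invertible near $\psi_{c,\mu}$ if $(c,\mu)\neq(c_0,0)$. For $\mu>0$, the local inverse takes values in $\Omega$. This is also true near $\Sigma$, because $\mu=0$ and $\dot\mu<0$ there. By uniqueness, the local inverse gives $\psi_{c,\mu}$ for $\mu>0$, and by continuity it does so for $\mu=0$. From \eqref{J},
\[
\partial_c\langle\psi_{c,\mu}^2\rangle=J/X>0,\qquad(c,\mu)\neq(c_0,0).
\]
Thus $F(\psi_{c,\mu})$ is strictly increasing in $c$ for $\mu>0$. Its limit at $\mu=0$ is non-decreasing and has a positive derivative for $c\neq c_0$, so it is strictly increasing as well.

Now minimize $E$ at fixed $M=2\pi\mu\geq0$ and $F>M^2/(4\pi)$. We have
\[
\|u\|_{L^4}^4\leq C\|u\|_{L^2}^3\|u\|_{H^1}.
\]
So any sequence along which $F$ and $M$ tend to the prescribed values and $E$ tends to the infimum is bounded in $H^1_{\rm per}$. By the compact embedding into $L^4$, a subsequence converges strongly to a minimizer. As in \cite{CL}, the conservation laws then imply that the set of minimizers is stable.

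Each minimizer is a single-lobe wave. The reflection $\mu+v\mapsto\mu-v$ preserves $F$, $M$, and $\oint(u')^2dx$. If $\mu>0$, the identity in \eqref{reflect} therefore forces $\oint v^3dx\geq0$, and the minimizer is $\psi_{c,\mu}$ for some $c$. If $\mu=0$, the cnoidal waves with $c>c_0$ are excluded by \eqref{test}, and the minimizer is $\pm\psi_{c,0}$. In both cases, $c$ is determined by $F$. In particular, every $\psi_{c,\mu}$ is a minimizer for its own values of $F$ and $M$. The set of minimizers consists of one orbit or of two disjoint compact orbits. By continuity in time, each orbit is stable.

\result{Theorem 2}{If $4\pi F>M^2$, the minimizer of $E$ at fixed $F$ and $M$ is unique up to translations and, for $M=0$, up to sign. A wave is such a minimizer if and only if it is a global minimizer of \eqref{var}. All these waves are stable, including the degenerate one at $(c,m)=(c_0,0)$.}

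\subsection{Instability of saddle points}

Let $c>c_0$. The part of $\Gamma_c$ with $Q<-q_*$ is connected, and $J\neq0$ on it. By Proposition 1, $n(\cL|_{T_1})$ is constant there. It is at least one at the cnoidal end, by \eqref{test}. Hence all waves on this part are unstable. By Proposition 2, this part contains the fold point and every point after it.

\result{Theorem 3}{Every single-lobe saddle point of \eqref{var} is unstable, and so is every fold point.}

\subsection{Stability and instability of local minimizers}

The part of $\Gamma_c$ with $Q>-q_*$ is also connected, with $J\neq0$. By Theorem 2, it contains minimizers of $E$. Hence $n(\cL|_{T_1})=0$ on it, and all these waves are stable. The local minimizer in Theorem 1(c) is the negative of a wave on $\Gamma_c$ between the first zero of $\mu$ and the fold point. It has $Q>-q_*$ if $m<m_s(c)$, and $Q<-q_*$ if $m>m_s(c)$. Both cases occur by \eqref{order}.

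The unstable interval keeps a positive relative size as $c\downarrow c_0$. To see this, let $\xi_0$ be the value of $\xi$ at which $\Gamma_c$ crosses $Q=-q_*$, so that $\xi_0\to0$. By \eqref{deriv}, $\delta\xi=-\nu^2(\frac23\rho+\eps\xi)$ and $\delta\eta=\frac12\nu^2s$. On the rest of $\Gamma_c$, we therefore have $\eta=\frac34(\xi_0-\xi)(1+o(1))$ uniformly for $0\leq\xi\leq\xi_0$. By \eqref{bmu},
\[
|\hat\mu|=\big(\tfrac12\eta\,\xi^{1/2}+\tfrac16\xi^{3/2}\big)(1+o(1))=\tfrac1{24}\sqrt\xi\,(9\xi_0-5\xi)(1+o(1)),
\]
while $\hat N$ tends to a positive constant. The function $\sqrt\xi\,(9\xi_0-5\xi)$ equals $4\xi_0^{3/2}$ at $\xi=\xi_0$, and its maximum is $6\sqrt{3/5}\,\xi_0^{3/2}$. These two values correspond to $m_s$ and $m_*$.

\result{Theorem 4}{For $c>c_0$, let $m_s(c)=m_0|\hat\mu|\hat N^{-1/4}$, where $4\hat N=\hat Z-\hat b\hat\mu$ and formulas \eqref{bmu}--\eqref{Zhat} are evaluated at
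\[
h=0,\qquad\kappa=2k_*^2-1,\qquad\xi=\tfrac23\kappa\,(c/c_0-1).
\]
Then $m_s$ is strictly increasing and $0<m_s(c)<m_*(c)$. The non-degenerate local minimizer of Theorem 1(c) is stable for $0<m<m_s(c)$ and unstable for $m_s(c)<m<m_*(c)$. Moreover,
\[
\lim_{c\downarrow c_0}\frac{m_*(c)}{m_s(c)}=\sqrt{\frac{27}{20}} .
\]}

For comparison with \cite{LP}, we combine \eqref{dot}, \eqref{Delta}, and \eqref{J}. At every non-degenerate single-lobe critical point,
\[
\frac{\partial(F,M)}{\partial(c,m)}=\frac{8\pi^2N^{5/4}}{m_0}\,\frac J\Delta .
\]
This Jacobian is positive for the global minimizers and for the saddle points, as was observed in \cite{LP}. For the local minimizers, it changes sign at $m=m_s(c)$ and tends to $-\infty$ at the fold.

\section{Conclusion}

We have found all critical points of the variational problem \eqref{var} and proved the non-degeneracy of its minimizers away from the bifurcation points. The broken pitchfork, the stability of the global minimizers, and the instability of the saddle points, all observed numerically in \cite{LP}, hold for every value of the parameters.

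Problem \eqref{var} and the classical problem for the energy have the same global minimizers but different local minimizers. Their constrained Hessians degenerate on the sets $\Delta=0$ and $J=0$ respectively, and these sets meet only at the pitchfork point. The waves between them are non-degenerate local minimizers of \eqref{var} which are unstable.

We have not decided the nonlinear stability of the local minimizers on the curve $m=m_s(c)$ itself. The corresponding problem for the fractional mKdV equation \cite{NLP} is also not treated here. The reflection argument and the positivity of $V$ do not depend on the dispersion, whereas the formulas for $X$, $Y$, and $J$ rely on elliptic functions.

\end{document}
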